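\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{example}{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ft}{\mathfrak t}
\newcommand{\bg}{\boldsymbol{\mathfrak g}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cM}{\mathcal M}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title{Generically Irreducible Families of Harish-Chandra Modules for Real Reductive Groups}
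\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Bernstein, Higson and Subag classified four classes of generically irreducible families of Harish-Chandra modules for the contraction family of $SL(2,\R)$. We parametrize all generically irreducible families, for every real reductive group, by a point of an explicit affine variety together with a submodule of a canonical torsion module. For $SO_0(n,1)$, $SU(n,1)$ and their products we turn this into an explicit list. For every other connected semisimple group there are continuous moduli of unbounded dimension, and for all but finitely many of the other noncompact simple groups the moduli spaces exhibit every singularity defined over the integers.
\end{abstract}

\section{Introduction}

The subject of this paper is the classification of families of representations along the contraction of a real reductive group to its Cartan motion group. Bernstein, Higson and Subag \cite{BHS} made this contraction into an algebraic family of Harish-Chandra pairs over the projective line, and proposed the \emph{generically irreducible} families of modules as the objects to classify. Their classification theorem concerns $SL(2,\R)$, and four classes of families defined by conditions on the degrees of the weight sheaves. Within each class, a family is determined up to a twist by its weights and by the action of the Casimir element.

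Later work has gone in several directions. Jantzen filtrations and integral models in the case of $SL(2,\R)$ were studied in \cite{BHS2} and \cite{Hayashi}. Subag \cite{Subag} proposed building families from curves of continuous parameters in order to recover the Mackey bijection, and Yu \cite{Yu} constructed families using $\mathcal D$-modules. The closest general result that we know is due to Gaudillot-Estrada \cite{GE}, who deformed parabolic induction and described, by means of minimal $K$-types, the primitive spectrum of the Hecke algebra of the deformation family. That spectrum records the irreducible modules of the individual fibers; here we classify the families themselves.

We shall remove both the restriction on the group and the restriction on the class. There are three results.
\begin{enumerate}[\rm (a)]
\item For any real reductive group, the generic fibers of families with a given minimal $K$-type correspond to the graded algebra homomorphisms
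\[
\C[\fa^*]^{W}\longrightarrow \C[u,w],
\]
where $\fa$ and $W$ come from Vogan's classification. The families with a given generic fiber correspond, up to a twist, to the submodules of a canonical torsion module. This is Theorem~A in Section~\ref{sec-general}.
\item If every noncompact simple factor is $\mathfrak{so}(n,1)$ or $\mathfrak{su}(n,1)$, then the families correspond to compatible factorizations of explicit quadratic polynomials. This is Theorem~B in Section~\ref{sec-tame}.
\item For no other connected semisimple group is the classification with fixed generic fiber discrete. If the group is moreover simple, and $K$ has rank at least $7$, then the moduli spaces of families with fixed generic fiber satisfy Murphy's law in the sense of Vakil \cite{Vakil}. This is Theorem~C in Section~\ref{sec-wild}.
\end{enumerate}

The third result explains the form of the first. For a single group such as $SL(14,\R)$, the spaces of submodules in (a) already exhibit all singularities defined over $\mathbb Z$, so they cannot be replaced by a list like that in (b). For the finitely many remaining simple Lie algebras, where $K$ has rank at most $6$, we prove that the moduli have unbounded dimension but do not decide Murphy's law.

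The list of groups in (b) is familiar from Kr\"amer's work on multiplicity-free subgroups \cite{Kramer}. The proof of (c) rests on Mn\"ev universality \cite{LV}; the idea of encoding incidence schemes in multigraded objects was used before in \cite{Payne,Schmiermann}. Other borrowed ideas are credited where they occur.

\section{The contraction family}

Let $G$ be an open subgroup of the group of real points of a connected reductive algebraic group. Let $(\fg,K)$ be its complex Harish-Chandra pair, with Cartan involution $\theta$ and Cartan decomposition $\fg=\fk\oplus\fp$.

\subsection{Families and generic fibers}

Let $X=\mathbb{CP}^1$, with homogeneous coordinates $[u:w]$, and put $z=u/w$. The \emph{contraction family} of \cite{BHS} is the sheaf of Lie algebras
\[
\bg=(O_X\otimes\fk)\oplus(O_X(-1)\otimes\fp),
\]
in which the bracket of two sections of the second summand is their bracket in $\fg$ multiplied by $uw$. Over $\C[z]$ it is spanned by $\fk$ and elements $\tilde\eta$, for $\eta\in\fp$, with $[\tilde\eta,\tilde\zeta]=z[\eta,\zeta]$. Over $\C[z^{-1}]$ it is spanned by $\fk$ and the elements $z^{-1}\tilde\eta$.

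Put $F=\C(z)$, let $\Bbbk$ be an algebraic closure of $F$, and fix $t\in\Bbbk$ with $t^2=z$. Write $\bg_F$ for the generic fiber of $\bg$. We identify $\Bbbk\otimes_F\bg_F$ with $\Bbbk\otimes_\C\fg$ by $\tilde\eta\mapsto t\eta$.

A quasi-admissible family of Harish-Chandra modules is a sheaf of $(\bg,K)$-modules
\[
\cF=\bigoplus_{\tau\in\widehat K}\tau\otimes\cF_\tau
\]
whose multiplicity sheaves $\cF_\tau$ are locally free of finite rank. A subscript $\tau$ will always denote a multiplicity space. The generic fiber $V$ of $\cF$ is a $(\bg_F,K)$-module, and $\cF$ is a subsheaf of the constant sheaf $V$. The family is \emph{generically irreducible} if $\Bbbk\otimes_FV$ is an irreducible $(\fg,K)$-module over $\Bbbk$.

\begin{defn}
From now on, \emph{family} means generically irreducible quasi-admissible family. Two families are \emph{equivalent} if one is isomorphic to the tensor product of the other with an invertible sheaf.
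\end{defn}

\subsection{Minimal $K$-types}\label{par-vogan}

Let $MAN$ be a cuspidal parabolic subgroup, $\fa$ the complexified Lie algebra of $A$, and $\delta$ a discrete series representation of $M$. For $\nu\in\fa^*$ let $I(\delta,\nu)$ be the Harish-Chandra module obtained by normalized induction. Let $W$ be the stabilizer of $\delta$ in the Weyl group of $A$. We use the following form of Vogan's classification \cite{Vogan79}, \cite[Chapter~6]{Vogan81}.
\begin{enumerate}[\rm (i)]
\item Each $\mu\in\widehat K$ is a minimal $K$-type of $I(\delta,\nu)$ for a pair $(MA,\delta)$ that is unique up to conjugacy, and it occurs there with multiplicity one. Write $J(\mu,\nu)$ for the irreducible subquotient that contains $\mu$.
\item The irreducible modules having $\mu$ as a minimal $K$-type are exactly the $J(\mu,\nu)$, and $J(\mu,\nu)\cong J(\mu,\nu')$ if and only if $\nu'\in W\nu$.
\end{enumerate}
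The involution $\theta$ fixes $K$ and the class of $\delta$, and acts by $-1$ on $\fa$. Since the character of $I(\delta,\nu)$ does not depend on $N$, we also have:
\begin{enumerate}[\rm (i)]\setcounter{enumi}{2}
\item The twist of $J(\mu,\nu)$ by $\theta$ is $J(\mu,-\nu)$.
\end{enumerate}

In the compact picture the $K$-module $I$ underlying $I(\delta,\nu)$ is independent of $\nu$, and $\eta\in\fp$ acts by $\pi_0(\eta)+\pi_1(\eta,\nu)$, with $\pi_1$ linear in $\nu$. So these modules make sense over $\Bbbk$, for $\nu\in\Bbbk\otimes\fa^*$.

Statements (i)--(iii), and Harish-Chandra's subquotient theorem, remain true over $\Bbbk$. Indeed, the pair $(\fg,K)$ and the countably many structure constants involved are defined over a countable algebraically closed subfield of $\C$. The fields $\Bbbk$ and $\C$ are isomorphic over this subfield, being algebraically closed and of the same transcendence degree.

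\section{The general classification}\label{sec-general}

Fix $\mu\in\widehat K$, with $\delta$, $\fa$ and $W$ as above. We shall decide which modules $J(\mu,\nu)$ over $\Bbbk$ are defined over $F$, then which of those extend over $X$, and finally in how many ways they extend.

\subsection{Descent to the function field}\label{par-descent}

For $\xi\in\Bbbk\otimes\fa^*$ put $J_\xi=J(\mu,\xi/t)$. This is a subquotient of $\Bbbk\otimes I$, on which $\tilde\eta$ acts by
\begin{equation}\label{eq-action}
t\,\pi_0(\eta)+\pi_1(\eta,\xi).
\end{equation}
The orbit $W\xi$ is recorded by the algebra homomorphism
\[
b_\xi\colon\C[\fa^*]^W\longrightarrow\Bbbk,\qquad f\longmapsto f(\xi),
\]
and every homomorphism of $\C$-algebras arises from exactly one orbit.

\begin{lemma}
The module $J_\xi$ is of the form $\Bbbk\otimes_FV$, for a $(\bg_F,K)$-module $V$, if and only if $b_\xi$ takes values in $F$. In this case $V$ is unique up to isomorphism.
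\end{lemma}

\begin{proof}
Let $g\in\operatorname{Gal}(\Bbbk/F)$. We claim that the conjugate of $J_\xi$ by $g$ is $J_{g\xi}$. If $g(t)=t$, this follows from \eqref{eq-action}. If $g(t)=-t$, then \eqref{eq-action} shows that the conjugate is the $\theta$-twist of $J(\mu,-g\xi/t)$, and (iii) applies. By (ii), therefore, $J_\xi$ is isomorphic to all its conjugates if and only if $b_\xi$ takes values in $F$. This proves necessity.

Conversely, consider $\Pi=\cU(\bg_F)\otimes_{\cU(\fk)}\mu$, which represents the functor $\Hom_K(\mu,-)$. Because $\mu$ has multiplicity one in $J_\xi$, exactly one submodule of $\Bbbk\otimes_F\Pi$ has quotient isomorphic to $J_\xi$. If $b_\xi$ takes values in $F$, this submodule is Galois-stable, so it is defined over $F$ and yields $V$. Any other $V$ is a quotient of $\Pi$ by the same submodule.
\end{proof}

\subsection{Extension over the projective line}\label{par-extension}

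\begin{lemma}
The module $V$ above is the generic fiber of a family if and only if, for each homogeneous $f\in\C[\fa^*]^W$, the value $f(\xi)$ is a polynomial in $z$ of degree at most $\deg f$.
\end{lemma}

\begin{proof}
Since $\C[\fa^*]$ is integral over its invariants, the condition says that the coordinates of $\xi$ are integral over $\C[z]$ and those of $\xi/z$ are integral over $\C[z^{-1}]$.

Suppose that a family $\cF$ exists. The infinitesimal character of $J_\xi$ is $(\lambda_\delta,\xi/t)$, where $\lambda_\delta$ is that of $\delta$. Let $f$ be a homogeneous polynomial of degree $d$ on the dual of a Cartan subalgebra, invariant under the Weyl group of $\fg$. The corresponding central element of $\cU(\fg)$ has order at most $d$. Its product with $t^d$ acts by $f(t\lambda_\delta,\xi)$, and preserves the nonzero free module of finite rank $\C[t]\otimes_{\C[z]}\cF_\mu(X\setminus\{\infty\})$. Hence $f(t\lambda_\delta,\xi)\in\C[t]$ for all such $f$, and $\xi$ is integral over $\C[z]$. At infinity the same argument applies with $t^{-1}$ and $\xi/z$ in place of $t$ and $\xi$.

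Conversely, suppose that the integrality conditions hold. Let $F'$ be a finite extension of $F$ containing $t$ and the coordinates of $\xi$, and let $O'$ be the integral closure of $O_X$ in $F'$. By \eqref{eq-action}, the sheaf $O'\otimes I$ is stable under $\bg$ on both charts.

The subquotient $J_\xi$ is defined over $F'$: it is the submodule generated by $\mu$, modulo the largest submodule of that module not containing $\mu$. By the uniqueness argument in Paragraph~\ref{par-descent}, this form is $F'\otimes_FV$. So $V$ is a subquotient $V_1/V_2$ of $F'\otimes I$, regarded as a module over $F$. The image in $V$ of $V_1\cap(O'\otimes I)$ has coherent, torsion-free multiplicity sheaves, and is the required family.
\end{proof}

Homogenizing these polynomials leads to the following parameter set.

\begin{defn}
Let $\mathcal B_\mu$ be the set of graded algebra homomorphisms $\C[\fa^*]^W\to\C[u,w]$. For $b\in\mathcal B_\mu$, let $V_b$ be the module of Paragraph~\ref{par-descent} for which $b_\xi(f)=b(f)(z,1)$.
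\end{defn}

\begin{example}
The set $\mathcal B_\mu$ is a possibly reducible affine variety. If $W$ is a reflection group with degrees $d_i$, then $\mathcal B_\mu=\bigoplus_iH^0(X,O_X(d_i))$, as for the base of a Hitchin fibration. For the principal series of $SL(2,\R)$ we get $H^0(X,O_X(2))$, which accounts for the three coefficients of the Casimir value $c_1z+c_0+c_{-1}z^{-1}$ in \cite{BHS}.
\end{example}

\subsection{Families with a given generic fiber}\label{par-normal}

We now use a device from the theory of lattices over orders; compare \cite{Plesken}, and \cite{EH} for $p$-adic groups.

Let $V=V_b$ and choose a basis vector $v_\mu$ of the line $V_\mu$. Call a family $\cF\subseteq V$ \emph{normalized} if $\cF_\mu=O_Xv_\mu$. For any family $\cF\subseteq V$ there is a unique divisor $D$ for which $\cF(D)$ is normalized. All automorphisms of $V$ are scalars, so each equivalence class with generic fiber $V$ contains exactly one normalized family.

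Let $\cF^{\min}_b$ be the $\bg$-subsheaf generated by $\mu\otimes O_Xv_\mu$. It has generic fiber $V$ and lies in every normalized family. Since normalized families exist, it is one of them. Apply the same construction to the $K$-finite dual of $V$ and the dual basis vector, and let $\cF^{\max}_b$ be the $K$-finite dual of the result. This is a normalized family that contains all the others. The quotient is a torsion sheaf, so it is the direct sum of its stalks:
\[
\cF^{\max}_b/\cF^{\min}_b=\bigoplus_{x\in X}T_{b,x}.
\]
Submodules of $T_{b,x}$ are understood to be stable under $K$ and under the stalks of $O_X$ and $\bg$ at $x$.

\begin{thmA}
Let $\mu$ be any $K$-type.
\begin{enumerate}[\rm (i)]
\item The map $b\mapsto V_b$ is a bijection from $\mathcal B_\mu$ to the set of isomorphism classes of generic fibers of families having $\mu$ as a minimal $K$-type.
\item The equivalence classes of families with generic fiber $V_b$ are in bijection with
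\[
\prod_{x\in X}\{\text{submodules of }T_{b,x}\}.
\]
\item The module $T_{b,x}$ is zero if and only if the fiber of $\cF^{\min}_b$ at $x$ is irreducible.
\end{enumerate}
\end{thmA}

\begin{proof}
Part (i) follows from Paragraph~\ref{par-vogan} and the two lemmas.

Every quasicoherent $(\bg,K)$-subsheaf between $\cF^{\min}_b$ and $\cF^{\max}_b$ has coherent, torsion-free multiplicity sheaves, and so is a normalized family. These subsheaves correspond to submodules of the quotient, which may be chosen independently at each point. This proves (ii).

The map between the fibers of $\cF^{\min}_b$ and $\cF^{\max}_b$ at $x$ is nonzero, and the two fibers have the same multiplicities. If the first is irreducible, the map is an isomorphism and $T_{b,x}=0$. Conversely, if $T_{b,x}=0$, then the fiber is generated by $\mu$ and its dual is generated by $\mu^*$. So each nonzero submodule contains $\mu$, and is the whole fiber.
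\end{proof}

\begin{remark}
Every family has a minimal $K$-type, so all families are covered; a family appears once for each of its minimal $K$-types. The proof of (ii) uses only that $\mu$ has multiplicity one. For any $K$-type of multiplicity one it therefore gives a unique class of families generated by that $K$-type, and a unique dual class. These generalize the classes $I_k$ and $II_k$ of \cite{BHS}.
\end{remark}

\section{The groups $SO_0(n,1)$ and $SU(n,1)$}\label{sec-tame}

In this section $G$ is connected and semisimple, and each noncompact simple factor of its Lie algebra is $\mathfrak{so}(n,1)$ with $n\ge3$, or $\mathfrak{su}(n,1)$ with $n\ge1$.

\subsection{The principal series}

We recall the Gelfand--Tsetlin description of the principal series of one such factor; see \cite[Chapter~18]{VK}, and \cite{BOO} for a conceptual account of the linear factors below. Regard $\nu$ as a number, by giving the shortest positive restricted root the value $1$.

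For $\mathfrak{so}(n,1)$, label the $K$-types by highest weights $\tau=(\tau_i)$ of $\mathfrak{so}(n)$. For $\mathfrak{su}(n,1)$, extend the principal series to $U(n,1)$, let $c$ be the $U(1)$-weight of the inducing representation of $U(n{-}1)\times U(1)$, and label the $K$-types by highest weights of $U(n)$. Put
\[
r_i(\tau)=\begin{cases}\tau_i+\frac{n+1}2-i&\text{for }\mathfrak{so}(n,1),\\
2\tau_i+n+2-2i-c&\text{for }\mathfrak{su}(n,1).\end{cases}
\]
The $K$-types have multiplicity one. By the interlacing conditions they fill a \emph{box}, that is, a product of possibly infinite intervals in cosets of $\mathbb Z$. The action of $\fp$ can carry $\tau$ only to itself and to the $K$-types $\tau\pm e_i$. Its components
\[
\fp\otimes\tau\to\tau+e_i\qquad\text{and}\qquad\fp\otimes(\tau+e_i)\to\tau
\]
are $\nu+r_i(\tau)$ and $\nu-r_i(\tau)$, respectively, times nonzero maps independent of $\nu$.

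For several factors we take tensor products. The $K$-types again fill a box, and each edge of the box has a number $r$ and a parameter $\nu$, coming from the factor to which the edge belongs.

\subsection{Factorizations}

Let $V$ be the generic fiber of a family, and realize $\Bbbk\otimes_FV$ as a subquotient of a principal series over $\Bbbk$. Since $r_i(\tau)$ depends only on $\tau_i$, the edges with $\nu^2=r^2$ form entire walls. The action vanishes in at least one direction across such a wall, and in neither direction along any other edge. So the composition factors are the boxes into which these walls cut the $K$-types.

In particular the $K$-types of $V$ form a box $\Omega$, and for each edge of $\Omega$ the element
\[
q=z(\nu^2-r^2)
\]
is nonzero. As the proof below shows, $q$ is a polynomial of degree at most two. We regard it as a section of $O_X(2)$, so that $\operatorname{div}(q)$ is effective of degree two.

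\begin{thmB}
The equivalence classes of families with generic fiber $V$ are in bijection with the systems of effective divisors $D_{\tau,\sigma}$ on $X$, one for each oriented edge of $\Omega$, such that:
\begin{enumerate}[\rm (i)]
\item $D_{\tau,\sigma}+D_{\sigma,\tau}=\operatorname{div}(q)$ for each edge;
\item $D_{\tau,\tau+e}+D_{\tau+e,\tau+e+e'}=D_{\tau,\tau+e'}+D_{\tau+e',\tau+e+e'}$ for each unit square in $\Omega$, where $e$ and $e'$ are distinct coordinate vectors.
\end{enumerate}
The corresponding family satisfies $\deg\cF_\sigma-\deg\cF_\tau=\deg D_{\tau,\sigma}-1$.
\end{thmB}

\begin{proof}
Each $\cF_\tau$ is invertible. For each oriented edge the space $\Hom_K(\fp\otimes\tau,\sigma)$ is one-dimensional, so the action gives a nonzero morphism $\cF_\tau(-1)\to\cF_\sigma$. Let $D_{\tau,\sigma}$ be its divisor of zeros. This depends only on the equivalence class of $\cF$, and the degree formula is immediate.

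Over $\Bbbk$, in the bases given by the principal series, these morphisms are nonzero complex multiples of $t(\nu\pm r)$. So the composite along an edge and back, which is a section of $O_X(2)$, is a nonzero complex multiple of $q$. Opposite sides of a square have the same linear factor, so the two composites around a square differ by a nonzero complex number. This proves (i) and (ii).

Now fix one family $\cF^0\subseteq V$, with divisors $D^0_{\tau,\sigma}$. Any other has multiplicity sheaves $\cF^0_\tau(C_\tau)$ for some divisors $C_\tau$. An arbitrary choice of the $C_\tau$ gives a $\bg$-stable sheaf if and only if all the divisors
\[
D_{\tau,\sigma}=D^0_{\tau,\sigma}+C_\sigma-C_\tau
\]
are effective, since the components from $\tau$ to itself are unaffected by twisting.

If a system $D$ satisfies (i) and (ii), then $D-D^0$ is a $1$-cocycle on the contractible cubical complex $\Omega$. It is therefore the coboundary of a system $(C_\tau)$, unique up to adding one divisor to every $C_\tau$. So $D$ comes from exactly one equivalence class.
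\end{proof}

\begin{example}
For $SL(2,\R)$ there are no squares, and the edge from $n$ to $n+2$ has $q=z(C-n(n+2))$, where $C$ is the Casimir value. A family is thus an independent choice of a factorization for each edge. In the four classes of \cite{BHS}, every $D_{\tau,\sigma}$ is either $0$ or $\operatorname{div}(q)$.
\end{example}

\section{Moduli of families for the other groups}\label{sec-wild}

In this section $G$ is connected and semisimple, and we consider only generic fibers $V=V_b$ that are finite-dimensional over $F$. Then $\bigoplus_xT_{b,x}$ is finite-dimensional over $\C$, and the submodules of $T_{b,x}$ form a closed subscheme $\cM_x(V)$ of a union of Grassmannians. By Theorem~A, the projective scheme
\[
\cM(V)=\prod_x\cM_x(V)
\]
parametrizes the equivalence classes of families with generic fiber $V$. The degrees of the normalized sheaves $\cF_\tau$ are locally constant on it.

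The zero submodule is a reduced isolated point of each factor, so $\cM_0(V)$ is open and closed in $\cM(V)$. We shall find arbitrary singularities in $\cM_0(V)$ as follows. For a large highest weight, part of the fiber at $0$ resembles a polynomial ring. In a suitable quotient of that fiber, four of the operators commute up to scalars, and this allows us to encode incidence relations by submodules. A rigidity argument then shows that the resulting families have no further deformations.

\subsection{Modules with large highest weight}

\subsubsection{Notation}\label{par-notation}

Let $\ft$ be a Cartan subalgebra of $\fk$. All elements of $\ft$ chosen below are real-valued on weights, and we regard them as linear functions of weights. Choose $h_0\in\ft$ that vanishes on no nonzero weight of $\fg$. It defines a $\theta$-stable Borel subalgebra $\fb$, with nilradical $\fn$ and opposite nilradical $\bar\fn$. A subscript $\fk$ or $\fp$ denotes intersection with that space.

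Each nonzero weight $\gamma$ of $\ft$ on $\fp$ has multiplicity one; let $\eta_\gamma$ be a weight vector. Let $\Delta$ be the set of weights of $\fn_\fp$.

For a positive integer $s$, let $E$ be the irreducible $\fg$-module with highest weight $\lambda=2s\rho$, where $\rho$ is the half-sum of the positive roots. Its highest weight vector $v$ is killed by $\fb_\fp$, because $\theta\rho=\rho$. The parity of the number of factors from $\fp$ gives a decomposition $E=E^+\oplus E^-$, with $v\in E^+$. Put
\[
V=(F\otimes E^+)\oplus(tF\otimes E^-),
\]
with $\tilde\eta$ acting as $t\eta$. This is the generic fiber of the family
\begin{equation}\label{eq-basic}
(O_X\otimes E^+)\oplus(O_X(-1)\otimes E^-).
\end{equation}
Let $O$ be the local ring of $X$ at $0$, let $L\subseteq V$ be the $O$-lattice generated from $v$ by $\fk$ and the $\tilde\eta$, and put $\bar L=L/zL$. This is a module over $\fk\ltimes\fp$. It is graded by powers of $t$, and $\fp$ acts with degree one.

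In any $K$-module we identify the multiplicity space of $\tau$ with the space of $\fn_\fk$-invariant vectors of weight $\tau$. Let $P$ be the projection onto the $\fn_\fk$-invariants along the image of $\bar\fn_\fk$. Following Mickelsson \cite{Mickelsson}, put
\[
Z_\gamma=P\circ\tilde\eta_{-\gamma}\colon V_\tau\longrightarrow V_{\tau-\gamma}.
\]
Because $\fp\,\cU(\bar\fn_\fk)=\cU(\bar\fn_\fk)\,\fp$, a $K$-submodule is stable under all the $\tilde\eta$ if and only if its $\fn_\fk$-invariants are stable under all the $P\circ\tilde\eta$. The same identity holds with $\bar\fn_\fp$ in place of $\fp$. Since $L$ is generated from $v$ by $\bar\fn_\fk$ and the $\tilde\eta_{-\gamma}$ with $\gamma\in\Delta$, it gives
\begin{equation}\label{eq-generate}
L_\tau=\sum_{\gamma\in\Delta}Z_\gamma L_{\tau+\gamma}\qquad(\tau\ne\lambda).
\end{equation}
The \emph{height} of a weight $\tau$ is $h_0(\lambda-\tau)$.

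\subsubsection{The polynomial model}\label{par-model}

Write $S(\fp/\fb_\fp)=\C[x_\gamma:\gamma\in\Delta]$, where $x_\gamma$ is the image of $\eta_{-\gamma}$. Let $Y\subseteq\Delta$ be the set of weights of a $\fb_\fk$-stable subspace of $\fn_\fp$. By duality, the $x_\gamma$ with $\gamma\in\Delta\setminus Y$ span a $\fb_\fk$-stable space. Let $Q$ be the quotient of $\bar L$ by the submodule generated by the corresponding vectors $x_\gamma v$. For $Y=\Delta$ we have $Q=\bar L$.

The module $Q$ is graded, and is a quotient of
\[
M_Y=\cU(\fk)\otimes_{\cU(\fb_\fk)}\bigl(\C[x_\gamma:\gamma\in Y]\otimes\C_\lambda\bigr).
\]
In particular its $K$-types lie in $\lambda-\N Y$. The next lemma is a variant of the fact that fusion operators tend to the identity for large highest weight; compare \cite{EV}.

\begin{lemma}
Fix $R$ and consider only weights of height at most $R$. For large $s$, the vectors $P(fv)$, where $f$ runs over the monomials of weight $\tau-\lambda$ in the variables indexed by $Y$, form a basis of $Q_\tau$. In these bases the operator $Z_\gamma$, for $\gamma\in Y$, tends to multiplication by $x_\gamma$ as $s\to\infty$.
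\end{lemma}

\begin{proof}
For large $s$ the module $E$ agrees with its Verma module in the given heights. Counting dimensions shows that $M_\Delta\to\bar L$ is bijective there, and hence so is $M_Y\to Q$.

The module $M_Y$ has a basis of vectors $y^cfv$, where $y^c$ is an ordered monomial in root vectors $y_\alpha\in\bar\fn_\fk$. Those with $c\ne0$ span $\bar\fn_\fk M_Y$. This proves the first assertion.

Let $e_\alpha\in\fn_\fk$ be a root vector. Commuting $e_\alpha$ past $y^c$ expresses $e_\alpha y^cfv$ as a sum of two parts. One is independent of $s$ and has length at most $|c|$ in the $y$'s. The other is proportional to $s$ and has length at most $|c|-1$; its terms of length $|c|-1$ are a fixed nonzero multiple of $s\,(\partial y^c/\partial y_\alpha)fv$. So in the rescaled basis $s^{-|c|/2}y^cfv$, the operator $s^{-1/2}e_\alpha$ tends to a nonzero multiple of $\partial/\partial y_\alpha$.

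The common kernel of the limiting operators is spanned by the $fv$. In each weight it has the same dimension as the common kernel of the $e_\alpha$, so the kernels converge. Hence the coordinates of $P(fv)-fv$ tend to zero in the rescaled basis, and all the more in the original basis. In the original basis the matrices of $\fp$ do not depend on $s$, and the second assertion follows.
\end{proof}

\subsubsection{Moduli of large dimension}\label{par-large}

\begin{lemma}
Suppose that the Lie algebra of $G$ has a noncompact simple factor that is not isomorphic to any $\mathfrak{so}(n,1)$ or $\mathfrak{su}(n,1)$. Given $m\ge1$, for large $s$ there is a projective space of dimension at least $m$ of pairwise inequivalent families with generic fiber $V$. They agree away from $0$ and are all isomorphic as $K$-equivariant sheaves.
\end{lemma}

\begin{proof}
Cartan's list shows that such a factor satisfies $\dim\fp>\operatorname{rank}\fg+\operatorname{rank}\fk$. Equivalently, it has more than $\operatorname{rank}\fk$ weights in $\Delta$. So $\Delta$ is linearly dependent, and there are distinct monomials $f$ and $g$ of the same weight. The monomials $f^{2i}g^{2m-2i}$ show that for large $s$ some $K$-type $\tau$ has multiplicity at least $m+1$ in $E^+$.

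For each $K$-submodule $U\subseteq E^+$ with quotient $\tau$, take the sections of \eqref{eq-basic} whose value at $0$ lies in $U\oplus E^-$. They form a family, because $\fp$ maps the fiber at $0$ into $E^-$. These families are distinct, and they have the same $\mu$-part, because a minimal $K$-type $\mu$ has multiplicity one. By Paragraph~\ref{par-normal} they are inequivalent. The $K$-automorphisms of $E^+$ permute them transitively.
\end{proof}

\subsection{Four commuting directions}

From here until Paragraph~\ref{par-final}, the Lie algebra of $G$ is noncompact and simple, is not $\mathfrak{so}(n,1)$ or $\mathfrak{su}(n,1)$, and has $\operatorname{rank}K\ge7$.

\subsubsection{A choice of weights}\label{par-weights}

\begin{lemma}
One can choose $h_0$, a set $Y\subsetneq\Delta$ as in Paragraph~\textup{\ref{par-model}}, a linearly independent subset $B=\{\beta_0,\beta_1,\beta_2,\beta_3\}$ of $Y$, and $h_1,h_2,h_3\in\ft$, such that:
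\begin{enumerate}[\rm (a)]
\item $h_1=1$ on $Y$, and $h_1\le1$ on $\Delta$;
\item $h_2$ is dominant for $\fk$, $h_2\ge1$ on $Y$, and the set $Y_0=\{\gamma\in Y:h_2(\gamma)=1\}$ contains $B$ and is linearly dependent;
\item $h_3=0$ on $B$, and $h_3>0$ on every other weight of $\fp$ that lies in $Y$ or satisfies $h_2=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix positive roots for $\fk$. Our $h_1$ will be dominant, and we take for $h_0$ a generic dominant element close to $h_1$. This ensures that $Y\subseteq\Delta$.

For $\mathfrak{sl}(n,\R)$, $\mathfrak{sp}(2n,\R)$ and $\mathfrak{sp}(2n,\C)$, use the standard coordinates for $\fk$. The weights of $\fp$ include all $e_i+e_j$ with $i\le j$, and each weight is of the form $\pm e_i\pm e_j$ or $\pm e_i$. The conditions can be read off for
\begin{gather*}
Y=\{e_i+e_j:i\le2,\ i\le j\le6\},\qquad B=\{e_1+e_j:3\le j\le6\},\\
h_1=(\tfrac12,\dots,\tfrac12),\qquad h_2=(1,1,0,\dots,0),\\
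h_3=(1,3,-1,-1,-1,-1,0,\dots,0).
\end{gather*}

In the other cases let $\omega$ be the highest weight of $\fp$, or of $\fp^+$ in the Hermitian case. Let $J$ be a set of simple roots of $\fk$, assumed proper if $\fk$ is semisimple. There is a dominant $h_J\in\ft$, vanishing on exactly the simple roots in $J$, such that $h_J(\omega)=1$ and $h_J\le1$ on all weights of $\fp$. In the Hermitian case we add a central element before normalizing, so that $h_J$ is negative on $\fp^-$. The $1$-eigenspace $\fp_J$ of $h_J$ is $\fb_\fk$-stable, and it is the irreducible module with highest weight $\omega$ for the Levi subalgebra of $\fk$ defined by $J$.

Choose $J$ as in the following table, where $p\ge q$.
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
\textbf{Lie algebra}&$J$&$\fp_J$\\\hline
$\mathfrak{su}(p,q)$, $\mathfrak{sl}(n,\C)$&$A_3\times A_1$&$\C^4\otimes\C^2$\\
$\mathfrak{so}(p,q)$&first factor of $\fk$&$\C^p$, $p\ge8$\\
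$\mathfrak{sp}(p,q)$&first factor of $\fk$&$\C^{2p}$, $p\ge4$\\
$\mathfrak{so}^*(2n)$, $\mathfrak{su}^*(2n)$, $\mathfrak{so}(n,\C)$, $\mathfrak e_{7(7)}$&$A_4$&$\Lambda^2\C^5$\\
$\mathfrak e_{7(-5)}$, $\mathfrak e_{8(8)}$&$D_4$&$\C^8$\\
$\mathfrak e_{7(-25)}$, $\mathfrak e_7(\C)$&$D_5$&$\C^{10}$\\
$\mathfrak e_{8(-24)}$&$D_6$&$\C^{12}$\\
$\mathfrak e_8(\C)$&$D_7$&$\C^{14}$\\\hline
\end{tabular}
\end{center}
In each row $J$ has a proper subset $J_0$ of type $A_3$ with $\dim\fp_{J_0}=4$. Let $B$ be the set of weights of $\fp_{J_0}$, and let $Y$ be the set of all weights of $\fp_J$ except the lowest. Put $h_1=h_2=h_J$ and $h_3=h_J-h_{J_0}$. The set $Y_0=Y$ is linearly dependent, since it lies in the span of $\omega$ and $J$ and has more than $|J|+1$ elements. The remaining conditions follow from the properties of $h_J$ and $h_{J_0}$.
\end{proof}

Fix these choices and the corresponding module $Q$. By (a), each $Q_\tau$ lies in the single degree $h_1(\lambda-\tau)$, which we call the \emph{degree} of $\tau$.

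\subsubsection{Identification of multiplicity spaces}\label{par-flat}

\begin{lemma}
There are $m\ge3$ and $\kappa\in\N Y_0$ with the following property. Put $\tau(n)=\lambda-\kappa-\sum n_i\beta_i$, and let $n$ range over any fixed finite box in $\N^4$. For large $s$ there are isomorphisms $Q_{\tau(n)}\cong\C^m$ under which all the maps $Z_{\beta_i}$ between these spaces become nonzero scalars.
\end{lemma}

\begin{proof}
By (b) there are distinct monomials $f,g$ of the same weight in the variables indexed by $Y_0$. Let $-\kappa_0$ be the common weight of $f^2$, $fg$ and $g^2$. Consider the number of monomials, in the variables indexed by $Y$, of weight $-\kappa_0-\sum n_i\beta_i$. It is at least three, and it is nondecreasing in each $n_i$. It is also bounded: such a monomial is determined by its factors outside $B$, and by (c) there are only finitely many possibilities for these, independently of $n$.

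Choose $\kappa\in\kappa_0+\N B$ at which the maximum $m$ is attained. From that point on, multiplication by each $x_{\beta_i}$ is bijective. By Paragraph~\ref{par-model}, the maps $Z_{\beta_i}$ within the box are isomorphisms for large $s$.

It remains to show that $Z_\beta Z_{\beta'}$ and $Z_{\beta'}Z_\beta$ are proportional on $Q_\tau$, for $\beta,\beta'\in B$ and $\tau=\tau(n)$. Let $\fk_0$ be the centralizer of $h_2$ in $\fk$, and let $\mathfrak q$ be the $(-1)$-eigenspace of $h_2$ in $\fp$. By (b), the eigenvalues of $h_2$ on the degree $j$ part of $Q$ are at most $h_2(\lambda)-j$. Let $Q^{\rm top}$ be the sum over $j$ of the eigenspaces on which equality holds. It contains $Q_\tau$, is stable under $\fk_0$ and $\mathfrak q$, and is killed by the positive eigenspaces of $h_2$ in $\fk$. So $P$ restricts on $Q^{\rm top}$ to the analogous projection for $\fk_0$.

Let $\tau_0$ be the irreducible $\fk_0$-module with highest weight $\tau$. The elements of $\mathfrak q$ commute on $Q$, so each $a\in Q_\tau$ determines a $\fk_0$-map
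\[
\Phi_a\colon S^2\mathfrak q\otimes\tau_0\longrightarrow Q^{\rm top}.
\]
The projection for $\fk_0$ commutes with $\fk_0$-maps. Hence $Z_\beta Z_{\beta'}a$ and $Z_{\beta'}Z_\beta a$ are the values of $\Phi_a$ on two highest weight vectors of weight $\tau-\beta-\beta'$ that do not depend on $a$. The dimension of the space of such vectors is at most the multiplicity of the weight $-\beta-\beta'$ in $S^2\mathfrak q$. By (c) and the independence of $B$, that multiplicity is one.
\end{proof}

\subsection{Incidence schemes}\label{par-incidence}

Two pointed schemes have the same \emph{singularity type} if they are connected by a chain of smooth pointed morphisms, in either direction.

An incidence scheme, in the sense of \cite{LV}, parametrizes finitely many distinct points and distinct lines in $\mathbb P^2$ with prescribed incidences and non-incidences. The first four points are the standard frame, any two of the lines meet in one of the points, and each line contains at least three of the points. The universality theorem of Mn\"ev and Sturmfels, as proved in \cite{LV}, says that every point of a scheme of finite type over $\mathbb Z$ lies in the image of a smooth morphism from an incidence scheme.

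Fix an incidence scheme with $N$ points and $N'$ lines. Let $\cZ$ be the projective scheme that parametrizes the following subspaces of $\C^m$: subspaces $U_1,\dots,U_N$ of dimension one, subspaces $U'_1,\dots,U'_{N'}$ of dimension two, and a subspace $U'_0$ of dimension three. We require that $U_i\subseteq U'_j$ whenever $j=0$ or this incidence is prescribed.

Distinctness, the non-incidences, and general position of the first four points in the plane $U'_0$ are open conditions on $\cZ$. Where they hold, each $U'_j$ lies in $U'_0$. So they define a locally trivial bundle, with fiber the complex incidence scheme, over the smooth variety of framed planes in $\mathbb P^{m-1}$. Thus $\cZ$ has all the singularity types of the complex incidence scheme.

\begin{lemma}
There is an integer $d$ such that, for all large $s$, the scheme $\cZ$ is isomorphic to the scheme of submodules $I\subseteq Q$ with certain prescribed multiplicities. All $K$-types of the quotients $Q/I$ have degree at most $d+1$.
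\end{lemma}

\begin{proof}
Label some points of $\N^3$ by the names of the subspaces, as follows:
\[
\begin{array}{lll}
U_i&\text{on }(k,2i,0)&\text{for }0\le k\le2N',\\
U'_j&\text{on }(2j,k,2)&\text{for }0\le k\le2N,\\
U_i&\text{on }(2j,2i,1)&\text{whenever $U_i\subseteq U'_j$ is required.}
\end{array}
\]
The points with a given label form a connected subset of the cubic lattice. The only neighbors with different labels are the pairs $(2j,2i,1)$, $(2j,2i,2)$.

Choose $d_0$ exceeding $a_1+a_2+a_3$ for all labeled points $a$. For such $a$, and for $\epsilon\in\{0,1\}$, put
\[
\tau_{a,\epsilon}=\tau(d_0+\epsilon-a_1-a_2-a_3,\,a_1,\,a_2,\,a_3).
\]
This $K$-type has degree $d+\epsilon$, where $d=h_1(\kappa)+d_0$. Require $I_{\tau_{a,\epsilon}}$ to have the dimension of the label of $a$. For all other $\tau$, require $I_\tau=0$ in degrees at most $d$, and $I_\tau=Q_\tau$ in degrees at least $d+1$.

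Since $\fp$ raises degrees by one, the only conditions for $I$ to be a submodule are
\[
Z_\gamma I_{\tau_{a,0}}\subseteq I_{\tau_{a',1}}
\]
whenever $\gamma=\tau_{a,0}-\tau_{a',1}$ is a weight of $\fp$. Such a weight has $h_2(\gamma)=1$ and $h_3(\gamma)=0$, so it lies in $B$ by (c). This happens exactly when $a'=a$ or $a'=a+e_i$.

Under the identifications of Paragraph~\ref{par-flat}, the conditions become inclusions of subspaces of $\C^m$, or of subbundles when we work over a base scheme. An inclusion of subbundles of equal rank is an equality. So all subspaces with the same label coincide, and the remaining conditions are those that define $\cZ$.
\end{proof}

\subsection{Rigidity}\label{par-rigid}

For $I\in\cZ$ let $L_I$ be the kernel of $L\to Q/I$. A minimal $K$-type $\mu$ of $V$ has multiplicity one, so all the lattices $L_I$ have the same $\mu$-part. Choose $v_\mu$ to generate it. The construction applies over any base scheme, and gives a monomorphism $\cZ\to\cM_0(V)$.

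\begin{lemma}
For large $s$, the morphism $\cZ\to\cM_0(V)$ is an open immersion.
\end{lemma}

\begin{proof}
Let $A$ be a finite-dimensional local $\C$-algebra with maximal ideal $\mathfrak m$. An $A$-point of $\cM_0(V)$ deforming $L_I$ is a stable, free $O\otimes A$-lattice $L'\subseteq V\otimes A$ that reduces to $L_I$ and has $\mu$-part $(O\otimes A)v_\mu$. We shall show that every such $L'$ comes from $\cZ(A)$. The monomorphism is then \'etale, and hence an open immersion.

Let $H$ be the maximum of $h_0$ on $\Delta$. Choose $R_0>(d+1)H$ and $R\ge2(R_0+H)$. Then $(L_I)_\tau=L_\tau$ in heights at least $R_0$. None of these numbers depends on $s$.

\medskip\noindent
\emph{Step 1. For large $s$, any system of endomorphisms of the spaces $\bar L_\tau$ with heights in $[R_0,R]$ that commutes with the $Z_\gamma$, $\gamma\in\Delta$, is a single scalar.}

The dimension of the solution space of a linear system is upper semicontinuous. So by Paragraph~\ref{par-model}, applied with $Y=\Delta$, it suffices to prove the assertion for polynomials and the operators $x_\gamma$.

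Let $\varphi$ be such a system of endomorphisms. For monomials $f$ and $g$ with heights in $[R_0,R_0+H]$ we have
\[
g\,\varphi(f)=\varphi(fg)=f\,\varphi(g).
\]
Take $f$ and $g$ to be powers of two different variables. Then $f$ divides $\varphi(f)$, and since the weights agree, $\varphi(f)=cf$ for a scalar $c$. The displayed identity now gives $\varphi(g)=cg$ for every monomial $g$ with height in $[R_0,R_0+H]$. Every monomial with height in $[R_0,R]$ is a multiple of one of these, so $\varphi=c$.

\medskip\noindent
\emph{Step 2. After multiplying $L'$ by an element of $1+F\otimes\mathfrak m$, we have $L'_\tau=L_\tau\otimes A$ in all heights at least $R_0$.}

By induction on $\dim A$, we may assume that this holds modulo a nonzero $\varepsilon\in\mathfrak m$ with $\varepsilon\mathfrak m=0$. Then
\[
L'_\tau=(1+\varepsilon\varphi_\tau)(L_\tau\otimes A)
\]
for some $\varphi_\tau\in\operatorname{End}_F(V_\tau)$. Stability of $L'$ implies that $Z_\gamma\varphi_\tau-\varphi_{\tau-\gamma}Z_\gamma$ maps $L_\tau$ into $L_{\tau-\gamma}$.

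Let $k$ be the largest order of a pole of $\varphi_\tau$, relative to $L_\tau$, in heights $[R_0,R]$. If $k>0$, then $z^k\varphi$ reduces modulo $z$ to a scalar $c$ by Step~1, and $\varphi-cz^{-k}$ has poles of smaller order. Continuing in this way, we find $f\in F$ such that $\varphi-f$ has no poles in these heights. Multiplying $L'$ by $1-\varepsilon f$ gives the assertion in heights $[R_0,R]$.

In greater heights, \eqref{eq-generate} and induction on the height give $L_\tau\otimes A\subseteq L'_\tau$. Equality follows from Nakayama's lemma.

\medskip\noindent
\emph{Step 3. The rescaled lattice satisfies $L'\subseteq L\otimes A$.}

Fix $\gamma\in\Delta$. For large $s$, and $\tau$ of height less than $R_0$, the map $Z_\gamma\colon L_\tau\to L_{\tau-\gamma}$ is injective modulo $z$, by Paragraph~\ref{par-model}. It is therefore a split injection. So $L'_{\tau-\gamma}\subseteq L_{\tau-\gamma}\otimes A$ implies $L'_\tau\subseteq L_\tau\otimes A$. The assertion follows from Step~2 by descending induction on the height.

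\medskip\noindent
\emph{Step 4. The module $C=(L\otimes A)/L'$ is a quotient of $Q\otimes A$.}

The inclusion $L'\to L\otimes A$ is a map of flat $A$-modules that is injective modulo $\mathfrak m$. So $C$ is free over $A$, and $C/\mathfrak mC=Q/I$. In particular the $K$-types of $C$ lie in $\lambda-\N Y$.

The vectors $\tilde\eta_{-\gamma}v$, for $\gamma\in\Delta\setminus Y$, span a $\fb_\fk$-stable subspace of $L$. The highest weights of the $K$-module they generate are therefore among the weights $\lambda-\gamma$. None of these lies in $\lambda-\N Y$, since (a) implies that $\Delta\cap\N Y=Y$. So all these vectors vanish in $C$.

There is at least one such $\gamma$, because $Y\ne\Delta$. In $C$ we obtain
\[
0=\tilde\eta_\gamma\tilde\eta_{-\gamma}v=z\,\lambda([\eta_\gamma,\eta_{-\gamma}])\,v.
\]
The number $\lambda([\eta_\gamma,\eta_{-\gamma}])$ is a nonzero multiple of $\langle\rho,\gamma\rangle$, which is positive. Since $v$ generates $C$, we get $zC=0$, and the assertion follows.

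\medskip
Thus the rescaled lattice comes from $\cZ(A)$. It has the same $\mu$-part as the original lattice, so the scaling factor was a unit of $O\otimes A$, and the two lattices are equal.
\end{proof}

\subsection{The dichotomy}\label{par-final}

We can now collect the results of this section.

\begin{thmC}
Let $G$ be connected and semisimple, and let $V$ range over the finite-dimensional generic fibers of families.
\begin{enumerate}[\rm (i)]
\item If every noncompact simple factor of the Lie algebra of $G$ is $\mathfrak{so}(n,1)$ or $\mathfrak{su}(n,1)$, then every $\cM(V)$ is finite. Otherwise the dimensions of the schemes $\cM(V)$ are unbounded.
\item Suppose that the Lie algebra of $G$ is noncompact and simple, that it is not $\mathfrak{so}(n,1)$ or $\mathfrak{su}(n,1)$, and that $\operatorname{rank}K\ge7$. For every scheme $S$ of finite type over $\mathbb Z$ and every point $y\in S(\C)$, some $\cM(V)$ has a point with the singularity type of $(S_\C,y)$.
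\end{enumerate}
\end{thmC}

\begin{proof}
In the first case of (i), the box in Theorem~B is finite, and each edge allows only finitely many divisors. The second case is the lemma in Paragraph~\ref{par-large}. For (ii), Paragraph~\ref{par-incidence} provides a scheme $\cZ$ with the given singularity type, and Paragraph~\ref{par-rigid} embeds it as an open subscheme of $\cM(V)$.
\end{proof}

\end{document}
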